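\documentclass[11pt]{article}

\usepackage{latexsym,geometry}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\begin{document}

\title{Global Dynamics of a Continuum of Degrade-and-Fire Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field degrade-and-fire model with threshold $\eta$ and coupling $\epsilon$. Blumenthal and Fernandez proved that its trajectories are asymptotically periodic when the population consists of finitely many groups, or when the coupling is weak. We prove that every trajectory converges exponentially to an explicit periodic cycle, for all parameters and all initial profiles. Outside a critical case, the rate per cycle is at most $(1-\epsilon\eta/2)^2$ whatever the population, and this bound is attained for every $\epsilon<4$. It also holds in the critical case if $\eta\leq 1/5$. We then answer the question of global existence, which had been left open: the initial value problem has a unique solution for every profile if and only if $\epsilon\leq 1$. For each $\epsilon>1$, some profiles have no solution and others have a continuum of solutions. A slightly weaker notion of solution restores existence for all profiles, and the convergence theorem applies to it.
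\end{abstract}

\section{Introduction}
Populations of pulse-coupled oscillators are among the few interacting systems whose long time behavior can be described rigorously. The classical example is the synchronization of finitely many excitatory units \cite{MS90}. For a continuum of units, global results have been obtained under monotonicity assumptions on the response to pulses \cite{MS11,CDRZ24}. An additional difficulty appears in that setting, because a positive fraction of the population may fire at once.

The degrade-and-fire model is an inhibitory system of this kind, motivated by experiments on synthetic gene circuits \cite{DMTH10}. Fernandez and Tsimring \cite{FT11,FT14} analyzed it for finite populations and found a sharp transition to massive clustering. Blumenthal and Fernandez \cite{BF17} extended the model to a continuum of cells and computed its periodic orbits. They proved asymptotic periodicity in two situations: for profiles with finitely many steps, and for trajectories in which no groups ever merge, provided that $\epsilon\eta<\mu_c\in(0.46,0.47)$. They also proved existence and uniqueness for piecewise constant profiles and for $\epsilon\leq 1$, and left the general case open. The later work that we know of concerns finite networks \cite{BF16,F18} or a different coupling \cite{FT24}.

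The natural conjecture is that, for all parameters, every profile generates a unique trajectory, which is asymptotically periodic. We show that its second half is true and its first half is false. Every trajectory converges exponentially to a periodic cycle, even if groups keep merging forever, and the rate is bounded in terms of the parameters alone (Theorem \ref{MAIN}). This bound is optimal for $\epsilon<4$, up to one critical case that is described after the theorem. On the other hand, existence and uniqueness both fail as soon as $\epsilon>1$ (Theorem \ref{ILLPOSED}). The obstruction to existence is a tie between two events. Once either outcome of such a tie is allowed, every profile has a solution (Proposition \ref{WEAKEXIST}).

The proofs encode all firing times in one monotone function, a device close to the quantile formulation of \cite{CDRZ24}. The time between two firings of a cell then obeys a maximum principle. We exploit it by a Doeblin-type argument, a continuum analogue of the use of scrambling matrices in \cite{F18}. Mergers are controlled by an exact balance identity. The rate comes from a bound on the roots of a characteristic equation. It replaces the companion matrix estimate of \cite{KV14} used in \cite{BF17}, which depends on the sizes of the groups.

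Section \ref{S-DEF} recalls the model and defines weak solutions. Section \ref{S-BASIC} establishes the maximum principle and the balance identity. The initial value problem is treated in section \ref{S-IVP} and the asymptotic behavior in section \ref{S-ASYMP}. The root bound is proved in the Appendix.

\section{Definitions}\label{S-DEF}
Fix a threshold $\eta\in(0,1)$ and a coupling $\epsilon\in(0,1/\eta)$, and let $\mu=\epsilon\eta$. Cell $x\in(0,1]$ has {\bf level} $u(x,t)\in[0,1]$ and repressor level
\[
Mu(x,t)=(1-\mu)u(x,t)+\mu\, m(t),\qquad\text{where}\quad m(t)=\int_0^1u(y,t)dy .
\]
The evolution rule is
\begin{equation}
\begin{array}{ll}
\partial_tu(x,t)=-\text{Sgn}(u(x,t))&\text{if}\ Mu(x,t)>\eta,\\
u(x,t)=u(x,t-0)\ \text{and}\ u(x,t+0)=1&\text{if}\ Mu(x,t)\leq\eta,
\end{array}
\label{DYN}
\end{equation}
with $\text{Sgn}(0)=0$. The second alternative is a {\bf firing}. As in \cite{BF17}, the initial condition is a {\bf profile}: a non-decreasing left continuous function $u:(0,1]\to(0,1]$ with $u(0+0)<u(1)=1$ and $Mu(0+0)>\eta$. Solutions are always global in time. The following facts are the only ones that we import.

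\begin{Pro}[\cite{BF17}, Lemma 3.1, Propositions 3.2 and 4.1]\label{KNOWN}
{\rm (i)} In every solution we have $Mu\geq\eta$, and cell $x$ fires at times $T_1(x)<T_2(x)<\cdots$. Each $T_n$ is non-decreasing and left continuous, and
\[
T_n(1)\leq T_{n+1}(0+0),\qquad T_1\geq Mu(\cdot,0)-\eta,\qquad T_{n+1}-T_n\geq(1-\mu)(1-\eta).
\]
{\rm (ii)} If $\epsilon\leq1$, or if the profile takes finitely many values, there is exactly one solution.
\end{Pro}

We place the successive cycles side by side, by setting
\[
\theta(x-1)=u(x)-1\quad\text{and}\quad\theta(x+n-1)=T_n(x),\qquad x\in(0,1],\ n\geq1 .
\]
More generally, a {\bf firing function} is a non-decreasing left continuous function $\theta:(-1,\infty)\to\R$ that is given by the first formula on $(-1,0]$ and satisfies $\theta(0+0)>0$ and $\inf p>0$. Here and below, for $x>0$,
\[
p(x)=\theta(x)-\theta(x-1),\qquad w(x)=p(x)-1,\qquad v(x)=(1-p(x))^+ .
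\]
With cell labels read modulo 1, a firing function defines the levels
\[
u(x,t)=(1+\theta(x-1)-t)^+\quad\text{for}\ \theta(x-1)<t\leq\theta(x).
\]
So $v(x)$ is the level from which $x$ fires, and it is the lowest level in the population at that time. The quantity $w^+(x)$ is the time that $x$ has spent waiting at level 0.

Let $a(x)$ and $b(x)$ be the infimum and the supremum of $\{y:\theta(y)=\theta(x)\}$. This set is the {\bf group} of $x$, and $\ell(x)=b(x)-a(x)$ is its size. The function $a$ is the lower trace of \cite{BF17}. We drop the argument $x$ when it is clear.

\begin{Def}
A firing function is a {\bf weak solution} if the following conditions hold.
\begin{itemize}
\item[{\rm (W1)}] $\displaystyle (1-\mu)v(x)+\mu\int_{a(x)-1}^{a(x)}(1+\theta(y)-\theta(x))^+dy=\eta$ for all $x>0$.
\item[{\rm (W2)}] If $\theta$ is constant on $(x-1,y-1]$, then it is constant on $(x,y]$.
\item[{\rm (W3)}] If $0<x<y$ and $\theta(x)<\theta(y)$, then $\theta(x)\leq1+\theta(y-1)$.
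\end{itemize}
\end{Def}
Condition (W1) says that $Mu(x,\theta(x))=\eta$, and (W2) that groups do not split. Condition (W3) says that a cell already waiting at level 0 takes part in the next firing. The only freedom added to \eqref{DYN} is equality in (W3): a cell that reaches 0 at the very instant of a firing may miss it. This is the content of the first lemma below.

\section{Basic dynamical features}\label{S-BASIC}
\subsection{Solutions and weak solutions}
\begin{Lem}\label{STRICT}
The solutions of \eqref{DYN} are exactly the weak solutions for which the last inequality in {\rm (W3)} is always strict.
\end{Lem}
{\sl Proof.} In a solution, cells with equal levels fire together, and a cell at level 0 has the lowest repressor level. This gives (W2) and the strict form of (W3), while (W1) follows from Proposition \ref{KNOWN}.

Conversely, let $t>0$ and $\theta(y-1)<t<\theta(y)$. We must show that $Mu(y,t)>\eta$. Let $c=\sup\{x:\theta(x)<t\}\in[0,y)$ and $t'=\theta(c+0)\geq t$, and define
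\[
\Lambda(r)=(1-\mu)(1+\theta(c-1+0)-r)^++\mu\int_{c-1}^c(1+\theta(z)-r)^+dz .
\]
For $x>c$ we have $c\leq a(x)\leq x$, so letting $x\downarrow c$ in (W1) gives $\Lambda(t')=\eta$. Hence $Mu(y,t)\geq\Lambda(t)\geq\eta$.

Suppose that $Mu(y,t)=\eta$. As $\Lambda$ is strictly decreasing where it is positive, we get $t'=t$ and $u(y,t)=(1+\theta(c-1+0)-t)^+$. Since $t'=t$, some $x>c$ satisfies $t\leq\theta(x)<\theta(y)$, and the strict form of (W3) gives $u(y,t)>0$. Therefore $\theta(y-1)=\theta(c-1+0)$. Then (W2) yields $\theta(y)=t'=t$, a contradiction. \hfill$\Box$

\subsection{Grouping properties}
In the rest of this section, $\theta$ is a weak solution. A {\bf plateau} is a group of positive size, and a {\bf cut} is a point that is not interior to a plateau. By (W2), if $x+1$ is a cut then so is $x$.

A point is {\bf regular} if it is not congruent modulo 1 to an endpoint of a plateau. All but countably many points are regular. By left continuity, bounds on $p$ at regular points extend to all points. For regular $x>0$, (W2) gives
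\[
a(x)\leq a(x-1)+1\quad\text{and}\quad b(x)\geq b(x-1)+1 .
\]
We say that there is a {\bf merger} at $x$ if $\ell(x)>\ell(x-1)$. We write $\kappa=\mu(1-\ell(x))$.

\begin{Lem}\label{GROUP}
Let $x>0$ be regular. Then $v$ is constant on the group of $x$, and
\begin{equation}
(1-\kappa)v(x)+\mu\int_{b-1}^{a}(1+\theta(y)-\theta(x))dy=\eta .
\label{FIRE}
\end{equation}
If there is a merger at $x$, then $v(x)=0$ and $\ell(x)\leq1-1/\epsilon$. In particular $\ell_*:=\sup\ell<1$.
\end{Lem}
{\sl Proof.} The first claim follows from (W1). So the integrand in (W1) equals $v(x)$ on $(a-1,b-1]$. On $(b-1,a]$ the positive part can be dropped, by (W3). This proves \eqref{FIRE}.

If $v(x)>0$, then $\theta(y-1)=\theta(x)-1+v(x)$ for all $y\in(a,b]$, so there is no merger. If $v(x)=0$, then \eqref{FIRE} gives $\eta\leq\mu(1-\ell)$. Finally, the largest initial plateau has size less than 1, because $u$ is not constant. \hfill$\Box$
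\medskip

Call $c>0$ a {\bf permanent cut} if $c+n$ is a cut for all $n\geq0$. Every compact interval $J\subset(0,\infty)$ of length greater than $\ell_*$ contains one. Indeed, the sets $\{x\in J: x+n\ \text{is a cut}\}$ are compact, non-empty and decreasing in $n$. Consequently, there are permanent cuts $c<c'<c+1$.

\subsection{Evolution of the interval between firings}
\begin{Lem}\label{RECUR}
For regular $x>1$, the quantity
\[
\Gamma(x)=(1-\kappa)(v(x)-v(x-1))+\mu\int_{b-1}^a(w(y)-w(x))dy
\]
satisfies $0\leq\Gamma(x)\leq\mu\ell(x)$, and it vanishes if there is no merger at $x$.
\end{Lem}
{\sl Proof.} Consider the population at time $\theta(x-1)$. We have $(b-2,a-1]\subset(b(x-1)-1,a(x-1)]$, so the cells $y\in(b-1,a]$ have level $1+\theta(y-1)-\theta(x-1)$. The remaining cells have total mass $\ell$ and levels in $[v(x-1),1]$. These levels all equal $v(x-1)$ if there is no merger. Hence (W1) at $x-1$ reads
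\[
(1-\kappa)v(x-1)+\mu\int_{b-1}^a(1+\theta(y-1)-\theta(x-1))dy+\Gamma'=\eta,
\]
where $\Gamma'$ has the stated properties. Subtracting this from \eqref{FIRE} gives $\Gamma=\Gamma'$. \hfill$\Box$
\medskip

Two consequences will be used repeatedly. Since $v(x)>0$ excludes a merger,
\begin{equation}
v(x)>0\quad\Longrightarrow\quad v(x)=(1-\kappa)v(x-1)-\mu\int_{b-1}^aw .
\label{VREC}
\end{equation}
When $v(x)=0$, the inequality $\Gamma\geq0$ gives $(1-\ell)w(x)\leq\int_{b-1}^aw$. So in all cases
\begin{equation}
w^+(x)\leq\frac1{1-\ell_*}\int_{x-1}^xw^+ .
\label{WREC}
\end{equation}

\begin{Lem}[maximum principle]\label{MAXP}
Let $c\geq1$ and assume that $p\leq S$ on $(c-1,c]$. Then $p\leq S$ on $(c,\infty)$, and for regular $x>c$,
\begin{equation}
S-p(x)\geq\mu\int_{b-1}^a(S-p).
\label{HARNACK}
\end{equation}
\end{Lem}
{\sl Proof.} The function $G(q)=(1-\kappa)\min\{q,1\}+\kappa q$ is increasing and 1-Lipschitz. The inequality $\Gamma\geq0$ can be written as
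\begin{equation}
G(p(x))\leq(1-\kappa)\min\{p(x-1),1\}+\mu\int_{b-1}^ap .
\label{SUB}
\end{equation}
So $p(x)$ is at most the larger of $p(x-1)$ and the average of $p$ on $(b-1,a]$.

Fix $0<h<1-\ell_*$ and let $S'=\sup_{(c,c+h]}p$. If $S'>S$, we obtain $S'\leq S+\frac h{1-\ell_*}(S'-S)<S'$, which is absurd. Advancing by steps of length $h$ proves the first claim. Subtracting \eqref{SUB} from $G(S)$ then gives \eqref{HARNACK}. \hfill$\Box$

\subsection{A balance identity}
Let $c\geq1$ be a cut and let $W=(c-1,c]$. For $y\in W$, define
\[
\omega(y)=a(y)-c+1,\qquad s(y)=c-b(y),\qquad\text{and let}\quad Q_c=\int_W\ell .
\]
Almost everywhere on $W$, both $\omega$ and $s$ take values in $[0,1]$ and $\omega+\ell+s=1$. Moreover
\[
\int_W\omega=\int_Ws=\frac{1-Q_c}{2},
\]
since both integrals give the measure of $\{(x,y)\in W^2:\theta(x)<\theta(y)\}$.

\begin{Lem}\label{BALANCE}
With this notation,
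\begin{equation}
\mu\int_W\omega\, w^+-\int_W(1-\mu s)v=\frac\mu2(1-Q_c)-\eta .
\label{BAL}
\end{equation}
\end{Lem}
{\sl Proof.} For regular $x\in W$, split the integral in \eqref{FIRE} at $c-1$, and translate its first part by 1. Using $1+\theta(y-1)=\theta(y)-w(y)$, the integral becomes
\[
\omega(x)+\int_W(\theta(y)-\theta(x))dy-\int_{b(x)}^cw(y)dy .
\]
Now integrate \eqref{FIRE} over $x\in W$. The middle term disappears by antisymmetry, and we get
\[
\int_W(1-\kappa)v+\mu\int_W\omega-\mu\int_W\omega w=\eta .
\]
It remains to use $w=w^+-v$ and $1-\kappa+\mu\omega=1-\mu s$. \hfill$\Box$

\section{Analysis of the initial value problem}\label{S-IVP}
\subsection{Existence of weak solutions}
\begin{Pro}\label{WEAKEXIST}
For all parameters, every profile has a weak solution.
\end{Pro}
{\sl Proof.} We first establish two estimates that hold for any weak solution. The first is $p<2$. Otherwise, by (W3), no firing would occur in $(\theta(x)-1,\theta(x))$. All levels would then vanish at time $\theta(x)$, against (W1). The second is
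\begin{equation}
\theta(y)-\theta(x)\geq\mu(1-\eta)(a(y)-a(x)),\qquad 0<x<y .
\label{GAP}
\end{equation}
To see this, let $\Delta=\theta(y)-\theta(x)$. Levels decrease at speed at most 1. Each firing raises a level by $1-v\geq1-\eta$, because $v$ is the lowest level. Hence
\[
v(y)\geq v(x)-\Delta\quad\text{and}\quad m(\theta(y))\geq m(\theta(x))-\Delta+(1-\eta)(a(y)-a(x)),
\]
and \eqref{GAP} follows from (W1).

For large $N$, the function $u_N=\lceil Nu\rceil/N\geq u$ is a profile with finitely many values. Let $\theta_N$ be its solution. By Helly's theorem, a subsequence converges to a non-decreasing left continuous function $\theta$ at all continuity points of $\theta$. The lower bounds in Proposition \ref{KNOWN} show that $\theta$ is a firing function for $u$. Let $D$ be the set of $x>0$ such that $\theta$ is continuous at all points congruent to $x$. Its complement is countable.

We claim that $a_N(x)\to a(x)$ for $x\in D$. If $y<a(x)$ is a continuity point, then $\theta_N(y)<\theta_N(x)$ for large $N$. So $\liminf a_N(x)\geq a(x)$, which suffices when $a(x)=x$. If $a(x)<y<x$, then $\theta_N(x)-\theta_N(y)\to0$, and \eqref{GAP} gives $\limsup a_N(x)\leq y$. The claim follows.

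Conditions (W1) and (W3) now pass to the limit at points of $D$. They extend to all points because $\theta$ and $a$ are left continuous.

For (W2), assume that $\theta$ is constant on $(x-1,y-1]$. Since $\theta$ jumps at 0, either $y\leq1$ or $x\geq1$. Take $x<x'<y'<y$ with $x',y'\in D$. Then $\theta_N(x'-1)=\theta_N(y'-1)$ for large $N$. In the first case this holds because $u_N$ is a function of $u$. In the second it holds because $a_N(y'-1)\to a(y'-1)\leq x-1$. Therefore $\theta_N(x')=\theta_N(y')$, and so $\theta(x')=\theta(y')$. \hfill$\Box$

\subsection{Failure of existence and of uniqueness}
The next statement shows that the range $\epsilon\leq1$ in Proposition \ref{KNOWN} cannot be enlarged.

\begin{Thm}\label{ILLPOSED}
Let $\eta\in(0,1)$ and $1<\epsilon<1/\eta$.

\noindent{\rm (i)} There is a profile for which \eqref{DYN} has a continuum of solutions.

\noindent{\rm (ii)} There is a profile for which \eqref{DYN} has no solution.
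\end{Thm}
Both examples belong to the situation singled out as open after Proposition 4.1 of \cite{BF17}: the lowest level reaches 0 exactly when its repressor level reaches $\eta$.\footnote{The profile in (ii) is constant on a right neighborhood of each $x\in(0,1)$. The hypothesis of \cite[Proposition 4.1]{BF17} must therefore be read as including $x=0$, as it is in its proof.}
\medskip

\noindent{\sl Proof.} Let $\delta>0$ be small. Let $g:(0,\delta]\to(0,\delta]$ be non-decreasing and left continuous, with $g(0+0)=0$. Define
\[
u=t_*+g\ \text{ on }(0,\delta],\qquad u=1\ \text{ on }(\delta,1],\qquad\text{where}\quad \int_0^\delta g+(1-\delta)(1-t_*)=\frac1\epsilon .
\]
Then $t_*=1-1/\epsilon+O(\delta)$ lies in $(0,1)$. For $x\leq\delta$ and $t\leq t_*$, we have $Mu(x,t)=\eta+t_*-t+(1-\mu)g(x)$. So $u$ is a profile, no cell fires up to time $t_*$, and $m(t_*)=1/\epsilon$. Notice that a cell at level 0 fires exactly when $m=1/\epsilon$.
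\smallskip

\noindent$\bullet$ {\sl Proof of {\rm (i)}.} Take $g(x)=x/2$. Given a small $\Delta_0>0$, define for integers $k\leq0$
\[
\Delta_{k-1}=\tfrac12(\Delta_k-\Delta_k^2),\qquad t_k=\sum_{j\leq k}\Delta_j .
\]
The number $t_0\in(\Delta_0,2\Delta_0)$ is continuous in $\Delta_0$, so we may give it any value in $(\delta/3,\delta/2)$.

Let the cells in $(2t_{k-1},2t_k]$ fire at time $t_*+t_k$. They are precisely the cells at level 0 at that time, and their firing raises $m$ by $2\Delta_k$. After a further time $r\leq\Delta_{k+1}$, the mass at level 0 is $2r$, so $m$ has decreased by $r-r^2$. This cancels the jump for the first time at $r=\Delta_{k+1}$. Hence $m(t_*+t_k)$ does not depend on $k$, and letting $k\to-\infty$ shows that it equals $1/\epsilon$. Since $m>1/\epsilon$ between these times, \eqref{DYN} holds up to time $t_*+t_0$.

The last jump is $2\Delta_0>t_0$, and $2t_0>\delta/2$. So all cells in $(2t_0,\delta]$ reach 0 before $m$ returns to $1/\epsilon$. They fire together at a time $t_*+O(\delta)$. Next, by \eqref{FIRE}, the plateau $(\delta,1]$ fires at a time $1-\eta+O(\delta)$. Immediately afterwards, the levels form a profile $u_1$ that equals $1+\eta-1/\epsilon+O(\delta)$ on $(0,\delta]$ and 1 elsewhere.

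Take any weak solution issued from $u_1$. When a cell $x\leq\delta$ first fires, we have
\[
m\leq\delta+1-u_1(x)+v(x)=1/\epsilon-\eta+v(x)+O(\delta),
\]
so (W1) gives $v(x)\geq\mu\eta-O(\delta)$. When the plateau fires, we have $m\leq\delta+v$, so $v\geq\eta-\delta$. Thus $\sup_{(0,1]}p<1$, and Lemma \ref{MAXP} gives $p<1$ everywhere. Then (W3) is strict, and this continuation solves \eqref{DYN} by Lemma \ref{STRICT}.

Different values of $t_0$ give different groups $(2t_0,\delta]$, and hence different solutions.
\smallskip

\noindent$\bullet$ {\sl Proof of {\rm (ii)}.} For integers $k\leq0$, let $\ell_k=2^{k-1}\delta$ and $I_k=(\ell_k,2\ell_k]$. On $I_k$, let $g$ take the value
\[
\sigma_k=\sum_{j<k}\frac{\ell_{j-1}}{1-\ell_j}\in\left[\frac{\ell_k}2,\frac{\ell_k}{2(1-\delta)}\right].
\]
We have $\sum_{j<i}\ell_j=\ell_i$. Summing $(1-\ell_j)(\sigma_{j+1}-\sigma_j)=\ell_{j-1}$ over $j\leq i$ gives
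\begin{equation}
\sigma_{i+1}=\sum_{j<i}\ell_j(1+\sigma_{j+1}-\sigma_j)+\ell_i(\sigma_{i+1}-\sigma_i).
\label{GHOST}
\end{equation}

Assume that a solution exists, and let $t_*+t_k$ be the first firing time of $I_k$. Then $0<t_k<2\delta$. Otherwise, at time $t_*+2\delta$, the cells of $I_0$ would be at level 0 with $m\leq1/\epsilon+\delta-2\delta(1-\delta)<1/\epsilon$, against $Mu\geq\eta$. So when $I_k$ first fires, the plateau $(\delta,1]$ has a positive level and has not fired, and no cell has fired twice. Therefore
\begin{equation}
E_k:=m(t_*+t_k)-\frac1\epsilon=-t_k+\sum_{j:\,t_j<t_k}\ell_j(1+t_j-\sigma_j)+\sum_{j:\,t_j\geq t_k}\ell_j(t_k-\sigma_j)^+ ,
\label{EK}
\end{equation}
and the firing condition is $(1-\mu)(\sigma_k-t_k)^++\mu E_k=0$.

Call $i$ a {\sl leader} if $t_{i-1}<t_i$. Every $k$ has a leader $i\leq k$ with $t_i=t_k$. Indeed, if all $I_j$ with $j\leq k$ fired together, they would do so from level 0. We would get $E_k=0$, whereas \eqref{EK} gives $E_k\leq-(1-\delta)t_k<0$.

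Let $i\leq-2$ be a leader. From $0\geq E_i\geq-t_i+(1-\delta)\ell_i$ we get $t_i>\sigma_i$, and hence $E_i=0$. Then $0=E_i\leq-t_i+\ell_i+\delta t_i$ gives $t_i<2\ell_i\leq\sigma_{i+2}$. Set $d_j=t_j-\sigma_{j+1}$. Subtracting \eqref{GHOST} from the equation $E_i=0$, we obtain
\begin{equation}
d_i=\sum_{j\leq i}\ell_jd_j+\ell_{i+1}d_i^+ .
\label{DEQ}
\end{equation}
If $j\leq-2$ is not a leader, its leader $i<j$ satisfies $t_j=t_i<\sigma_{i+2}\leq\sigma_{j+1}$, so $d_j<0$. Together with \eqref{DEQ}, this yields $\sup_{j\leq-2}d_j^+\leq\delta\sup_{j\leq-2}d_j^+$. Hence $d_j\leq0$ for all $j\leq-2$.

For a leader $i\leq-2$ we have $d_{i-1}\neq0$, since otherwise $I_i$ would be at level 0 when $I_{i-1}$ fires, and would fire with it. So \eqref{DEQ} gives $d_i\leq\ell_{i-1}d_{i-1}<0$. This means that $I_{i+1}$ has a positive level when $I_i$ fires from 0, so $i+1$ is a leader too. It follows that every $j\leq-2$ is a leader, with $d_j<0$. But then \eqref{DEQ} gives $\sup_{j\leq-2}|d_j|\leq\delta\sup_{j\leq-2}|d_j|$, which forces $d_j=0$. This is a contradiction. \hfill$\Box$

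\section{Asymptotic properties of the dynamics}\label{S-ASYMP}
\subsection{Asymptotic periodicity of every trajectory}
Let $\theta$ be a weak solution. For regular $x$, the sequence $a(x+n)-n$ decreases to a limit $a_\infty(x)$, and $\ell(x+n)$ increases to a limit $\ell_\infty(x)$. Hence $Q_c$ increases with $c$ to
\[
Q=\int_0^1\ell_\infty\leq\ell_*<1,
\]
which is the sum of the squared sizes of the limiting groups. We call the trajectory {\bf critical} if $\epsilon(1-Q)=2$. Define
\begin{equation}
\tau=\begin{cases}\dfrac{1-\eta}{1-\mu(1-Q)/2}&\text{if}\ \epsilon(1-Q)\leq2,\\[3mm]
2-\dfrac2{\epsilon(1-Q)}&\text{if}\ \epsilon(1-Q)\geq2,\end{cases}
\qquad
\rho_*=\begin{cases}(1-\mu/2)^2&\text{if not critical},\\[1mm]
1-\mu+\dfrac{(2\mu-1)^+}\epsilon&\text{if critical}.\end{cases}
\label{TAU}
\end{equation}
Notice that $\tau-1$ has the sign of $\epsilon(1-Q)-2$. Also $\rho_*<1$, because critical trajectories require $\epsilon\geq2$.

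\begin{Thm}\label{MAIN}
Let $\eta\in(0,1)$ and $\epsilon\in(0,1/\eta)$ be arbitrary. Let $\theta$ be any solution, or any weak solution, issued from any profile.

\noindent{\rm (i)} There is a function $\theta_\infty$ with $\theta_\infty(x+1)=\theta_\infty(x)+\tau$ and the following property. For every $\rho>\rho_*$ there exists $C$ such that
\[
|\theta(x)-\theta_\infty(x)|\leq C\rho^x\qquad\text{for all}\ x>0 .
\]
At regular points, $\theta_\infty=\tau a_\infty+(\tau-1)^+\ell_\infty$ up to an additive constant.

\noindent{\rm (ii)} If the trajectory is not critical, mergers stop in finite time. If $\tau>1$, the population consists of finitely many groups after a finite time.

\noindent{\rm (iii)} For every $\epsilon<4$, there are solutions for which {\rm (i)} fails with every $\rho<(1-\mu/2)^2$.
\end{Thm}

In terms of firing times, (i) says that $T_n(x)-n\tau$ converges exponentially, uniformly in $x$. The same is then true of the levels after each cycle, which are $1-T_n(1)+T_n(x)$ for the cells with $T_n(1)<T_{n+1}(x)$. The limit is the cycle that \cite[Proposition 5.1]{BF17} associates with the trace $a_\infty$. As observed there, it may be a ghost orbit, that is, it may involve ties.

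The critical value of $\rho_*$ is at most $(1-\mu/2)^2$ when $\epsilon\geq4$, since $2\mu-1\leq\mu^2$. The same holds when $\eta\leq1/5$, since $2\mu-1\leq\frac{32}{27}\mu^3$. So for $\eta\leq1/5$, which includes the small thresholds of the experiments, the rate $(1-\mu/2)^2$ applies to all trajectories at all couplings.

The period need not be determined by the initial profile. The solutions in the proof of Theorem \ref{ILLPOSED}(i) have $Q=(1-\delta)^2+(\delta-2t_0)^2+\frac43t_0^2+O(\delta^3)$, which varies with $t_0$.

Finally, the clustering transition at $\epsilon=2$, known for random finite populations \cite{FT14} and for periodic orbits \cite{BF17}, affects every trajectory.

\begin{Cor}\label{CLUSTER}
Every weak solution satisfies $Q\geq\frac12-\frac1\epsilon$. In particular, when $\epsilon>2$, some limiting group has size at least $\frac12-\frac1\epsilon$.
\end{Cor}
{\sl Proof.} If $\tau\leq1$, then $Q\geq1-2/\epsilon$, and the claim follows because $Q\geq0$. If $\tau>1$, let $\ell_1,\dots,\ell_N$ be the sizes of the groups in cyclic order. By (i), the time between the firings of groups $i$ and $i+1$ tends to $\ell_i+(\tau-1)\ell_{i+1}$. By (W3), this limit is at least $\tau-1$, so $(\tau-1)(1-\ell_{i+1})\leq\ell_i$. Multiplying by $\ell_{i+1}$ and summing gives
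\[
1-Q-\frac2\epsilon=(\tau-1)(1-Q)\leq\sum_i\ell_i\ell_{i+1}\leq Q .
\]
The second claim follows from $Q\leq\sup\ell_\infty$. \hfill$\Box$

\subsection{Convergence to the period}
The rest of this section proves Theorem \ref{MAIN}. We start with convergence in mean.

\begin{Lem}\label{MEAN}
As $c\to\infty$, we have $\sup_{(c-1,c]}p\to\tau$ and $\int_{c-1}^c|p-\tau|\to0$.
\end{Lem}
{\sl Proof.} By Lemma \ref{MAXP}, $S(c)=\sup_{(c-1,c]}p$ decreases to a limit $\tau'$. Take permanent cuts $1\leq c<c'<c+1$, and let $f=S(c)-p$ and $I=\int_{c'-1}^cf$.

For regular $x\in(c,c']$, the interval $(b-1,a]$ contains $(c'-1,c]$, so \eqref{HARNACK} gives $f(x)\geq\mu I$. For regular $x\in(c',c+1]$, it contains $(c,c']$, so $f(x)\geq\mu^2(c'-c)I$. Therefore
\[
S(c)-S(c+1)\geq\mu^2(c'-c)\int_{c'-1}^c(S(c)-p).
\]
Apply this to the pairs $(c+n,c'+n)$ and $(c'+n,c+n+1)$. The left hand sides tend to 0, which shows that the integral of $|p-\tau'|$ over a unit interval tends to 0.

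We can now pass to the limit in \eqref{BAL}. With $e=(1-Q)/2$, we get
\[
\mu e\,(\tau'-1)^+-(1-\mu e)(1-\tau')^+=\mu e-\eta .
\]
The only solution of this equation is the number $\tau$ in \eqref{TAU}. \hfill$\Box$

\subsection{Exponential convergence}
We now prove statement (ii) of the theorem, together with the estimate
\begin{equation}
|p(x)-\tau|\leq C\rho^x\qquad\text{for every}\ \rho\in(\rho_*,1).
\label{PEXP}
\end{equation}
The constant $C$ may change from line to line.
\smallskip

\noindent$\bullet$ {\sl The case $\tau<1$.} By Lemma \ref{MEAN}, $p<1$ beyond some point, so mergers stop. From then on $p=1-v$ is constant on groups, and \eqref{VREC} becomes
\[
p(x)=(1-\mu)p(x-1)+\mu\int_{a-1}^ap .
\]
Take a large permanent cut $c$. Let $p_n(x)=p(c+n+x)$ for $x\in(0,1]$, and write $a(x)$ for $a(c+x)-c$. Then $p_{n+1}=Ap_n$, where the operator $A$ on complex $L^\infty(0,1)$ is defined by
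\[
Af=(1-\mu)f+\mu\,h\circ a,\qquad h(r)=\int_0^rAf+\int_r^1f .
\]
This equation determines $Af$ because $\mu<1$. We have $A1=1$, and $A-(1-\mu)\text{Id}$ is compact by Ascoli's theorem. So the spectrum of $A$ on the quotient by constants consists of eigenvalues and possibly the point $1-\mu<(1-\mu/2)^2$.

The number 1 is not an eigenvalue on the quotient. Indeed, if $Af=f+\gamma$ with $\gamma$ constant, then $h'=\gamma$ and $f=h(0)+\gamma(a-1/\mu)$. Since $h(0)=\int f$ and $a<1/\mu$, we get $\gamma=0$, and $f$ is constant.

Any other eigenvalue $z\neq1-\mu$ lifts to an equation $Af=zf$ with $f\neq0$. Then $(z-1+\mu)f=\mu\,h\circ a$, and so
\[
h'=\zeta\,h\circ a,\qquad h(1)=zh(0),\qquad\text{where}\quad \zeta=\frac{\mu(z-1)}{z-1+\mu}\neq0,\quad z=1-\mu+\frac{\mu^2}{\mu-\zeta}.
\]
Since $a(x)\leq x$, the equation for $h$ is of Volterra type. Hence $h(0)\neq0$, and $h(1)=P(\zeta)h(0)$ for an entire function $P$ that depends only on $a$. Thus $P(\zeta)=z$.

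If there are finitely many groups, of sizes $\ell_n$, then $P(\zeta)=\prod_n(1+\ell_n\zeta)$. Lemma \ref{ROOTS}(i) in the Appendix gives $|z|\leq(1-\mu/2)^2$.

In general, retaining finitely many cuts gives step functions that converge to $a$ almost everywhere. By Gronwall's inequality, the corresponding products converge to $P$ locally uniformly. The function $(\mu-\zeta)(P(\zeta)-1)-\mu\zeta$ vanishes at our value of $\zeta$, but not at $\mu$. By Hurwitz's theorem, this zero is a limit of zeros of the approximating functions, so again $|z|\leq(1-\mu/2)^2$.

The spectral radius on the quotient is therefore at most $(1-\mu/2)^2$. Since $A-\text{Id}$ vanishes on constants, we get $\|p_{n+1}-p_n\|_\infty\leq C\rho^n$. The limit of $p_n$ is $\tau$ by Lemma \ref{MEAN}, and \eqref{PEXP} follows.
\smallskip

\noindent$\bullet$ {\sl Decay of $v$ when $\tau\geq1$.} We claim that
\begin{equation}
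v(x)\leq C\rho^x\qquad\text{whenever}\quad \rho_1:=1-\mu+(2\mu-1)^+\frac{1-Q}2<\rho<1 .
\label{VEXP}
\end{equation}
Notice that $\rho_1<1$, and that $\rho_1=\rho_*$ in the critical case.

Since $Q_c\leq Q$ and $\epsilon(1-Q)\geq2$, the right hand side of \eqref{BAL} is non-negative for every cut. Let $x$ be large and regular with $v(x)>0$, and use \eqref{BAL} on $W=(a-1,a]$. There is no merger at $x$, so on $(a-1,b-1]$ we have $\omega=0$ and $v=v(x-1)$. Hence
\[
\mu\int_{b-1}^aw^+\geq\mu\int_W\omega\,w^+\geq\int_W(1-\mu s)v .
\]
Inserting this in \eqref{VREC}, and using $\mu s+\mu-1\leq(2\mu-1)s$, we obtain
\[
v(x)\leq(1-\mu)v(x-1)+\mu\int_Wv-\int_W(1-\mu s)v\leq(1-\mu)v(x-1)+(2\mu-1)^+\int_Ws\,v .
\]
Recall that $\int_Ws\to(1-Q)/2$. Let $c$ be a permanent cut and let $V_n$ be the supremum of $v$ on $(c+n-1,c+n]$. For large $n$ we get $V_{n+1}\leq\rho\max\{V_n,V_{n+1}\}$, so $V_{n+1}\leq\rho V_n$. This proves \eqref{VEXP}.
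\smallskip

\noindent$\bullet$ {\sl An alternative.} The number of cuts in $(n,n+1]$ does not increase with $n$. In the {\bf finite case}, it is finite for some $n$. It is then eventually constant, and mergers stop. In the {\bf infinite case}, it is infinite for all $n$. We claim that in the infinite case, for every $n\geq1$, there is $x_n\in[n,n+1]$ such that
\begin{equation}
\mu\int_{x_n-1}^{x_n}w\leq\sup_{(n-1,n]}v .
\label{ACCUM}
\end{equation}
Choose a monotone sequence of regular points $y_k\in(n,n+1]$ that lie in distinct groups, and let $x_n$ be its limit. Then $\ell(y_k)\to0$. Apply (W3) to $y_k$ and to its smaller neighbor $y_{k\pm1}$ in the sequence. This gives $w(y_k)\leq\theta(y_k)-\theta(y_{k\pm1})$, which tends to 0. The bound $\Gamma\leq\mu\ell$ of Lemma \ref{RECUR} implies
\[
\mu\int_{b(y_k)-1}^{a(y_k)}w\leq\mu\ell(y_k)+w^+(y_k)+v(y_k-1),
\]
and \eqref{ACCUM} follows as $k\to\infty$.
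\smallskip

\noindent$\bullet$ {\sl The case $\tau>1$.} In \eqref{ACCUM}, the left hand side would tend to $\mu(\tau-1)>0$ and the right hand side to 0. So we are in the finite case, which completes the proof of statement (ii). Eventually there are $N\geq2$ groups, of fixed sizes $\ell_1,\dots,\ell_N$.

By Lemma \ref{MEAN} and \eqref{VEXP}, the right hand side of the equality in \eqref{VREC} is eventually negative. So $v$ eventually vanishes. Then $\Gamma=0$ says that the value of $p$ on each group is replaced, in turn, by the weighted average of its current values on the other groups. A full cycle defines a stochastic $N\times N$ matrix $A$.

Given a vector $f$, let $h_n$ be the weighted mean of the current values after $n$ replacements. Then $h_0=\sum\ell_nf_n$, and for $1\leq n\leq N$,
\[
(Af)_n=h_n,\qquad h_n-h_{n-1}=\ell_n((Af)_n-f_n).
\]
If $Af=f+\gamma$ with $\gamma$ constant, then $f_n+\gamma=h_0+\gamma(\ell_1+\dots+\ell_n)$. Averaging over $n$ gives $\gamma=0$, so $f$ is constant.

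If $Af=zf$ with $f\neq0$ and $z\neq0,1$, let $\zeta=1/z-1$. Then $h_{n-1}=(1+\ell_n\zeta)h_n$ and $h_N=zh_0\neq0$. So $\prod_n(1+\ell_n\zeta)=1+\zeta$. Since $|z|\leq1$, Lemma \ref{ROOTS}(ii) gives $|z|\leq\frac14<(1-\mu/2)^2$. We obtain \eqref{PEXP} as in the case $\tau<1$.
\smallskip

\noindent$\bullet$ {\sl The case $\tau=1$.} By \eqref{VEXP}, only $w^+$ remains to be bounded. We claim that for every large $n$, there is $x_n\in[n,n+1]$ such that
\begin{equation}
\int_{x_n-1}^{x_n}w^+\leq C\rho^n .
\label{WINT}
\end{equation}
In the infinite case, this follows from \eqref{ACCUM}, \eqref{VEXP} and $w^+=w+v$.

In the finite case, $Q_c=Q$ for large $c$, so the right hand side of \eqref{BAL} vanishes. Hence $\int_W\omega\,w^+\leq C\rho^c$. Take permanent cuts $c<c'<c+1$. On the window $(c,c+1]$, we have $\omega\geq c'-c$ on $(c',c+1]$. On the window $(c',c'+1]$, we have $\omega\geq c+1-c'$ on $(c+1,c'+1]$. Translating these windows by integers gives \eqref{WINT}.

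For $x\in(x_n,x_n+2]$, \eqref{WREC} and \eqref{WINT} give
\[
w^+(x)\leq C\rho^n+\frac1{1-\ell_*}\int_{x_n}^xw^+ .
\]
By Gronwall's inequality, $w^+\leq C\rho^n$ on this interval. These intervals cover a half-line, so \eqref{PEXP} holds.

\subsection{The limit cycle and optimality of the rate}
By \eqref{PEXP}, the limit $\theta_\infty(x)=\lim_n(\theta(x+n)-n\tau)$ exists and satisfies the estimate in (i). Let $x$ be regular. Passing to the limit in \eqref{FIRE} at $x+n$ gives
\[
(1-\mu+\mu\ell_\infty)(1-\tau)^++\mu\int_{a_\infty+\ell_\infty-1}^{a_\infty}(1+\theta_\infty(y)-\theta_\infty(x))dy=\eta .
\]
On $(a_\infty-1,a_\infty+\ell_\infty-1)$, the integrand would equal $1-\tau$. Moreover, $\int_{r-1}^r\theta_\infty-\tau r$ does not depend on $r$. It follows that $\tau a_\infty(x)-\theta_\infty(x)+(\tau-1)^+\ell_\infty(x)$ does not depend on $x$. This completes the proof of (i).

For (iii), let $\epsilon<4$ and $\tau=(1-\eta)/(1-\mu/4)$, so that $\tau<1$. Consider the profile equal to $1-g_0$ on $(0,\frac12]$ and to 1 on $(\frac12,1]$, where $g_0$ is close to but different from $\tau/2$. Let $g_k$ be the time between the $(k-1)$th and the $k$th firing. As long as $g_k+g_{k-1}<1$, equation \eqref{FIRE} reads $g_k=1-\eta-(1-\mu/2)g_{k-1}$. Thus
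\[
g_k-\frac\tau2=\left(\frac\mu2-1\right)^k\left(g_0-\frac\tau2\right),
\]
and the conditions $g_k>0$ and $g_k+g_{k-1}<1$ hold for all $k$. There are two firings per cycle, so the rate is exactly $(1-\mu/2)^2$. The proof of Theorem \ref{MAIN} is complete. \hfill$\Box$

\section{Concluding remarks}
The continuum model has two distinct thresholds. Well-posedness for arbitrary profiles is lost beyond $\epsilon=1$, and extensive clustering becomes unavoidable beyond $\epsilon=2$. Asymptotic periodicity is affected by neither.

Two questions about the rate are not settled here. We do not know the best rate for a fixed $\epsilon\geq4$. Nor do we know whether $(1-\mu/2)^2$ applies to all critical trajectories when $\eta>1/5$ and $2\leq\epsilon<4$; for those, we only obtain the value in \eqref{TAU}. It would also be interesting to characterize the profiles that have a unique solution when $\epsilon>1$.

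\appendix
\section{Roots of the characteristic equations}
\begin{Lem}\label{ROOTS}
Let $\ell_1,\dots,\ell_N$ be positive numbers with sum 1, and let $P(\zeta)=\prod_n(1+\ell_n\zeta)$. Let $\mu\in(0,1)$ and let $\zeta\neq0$ be a complex number.

\noindent{\rm (i)} If $P(\zeta)=1-\mu+\frac{\mu^2}{\mu-\zeta}$, then $|P(\zeta)|\leq(1-\mu/2)^2$.

\noindent{\rm (ii)} If $N\geq2$, $P(\zeta)=1+\zeta$ and $|1+\zeta|\geq1$, then $|1+\zeta|\geq4$.
\end{Lem}
{\sl Proof.} Let $Z=P(\zeta)$. We may assume that $Z\neq0$ and $\text{Im}\,\zeta\geq0$. In both cases
\[
Z=\frac{1+(t_0+1)\zeta}{1+t_0\zeta},\qquad\text{with}\ t_0=-1/\mu\ \text{in (i)}\quad\text{and}\quad t_0=0\ \text{in (ii)} .
\]
So $\beta=\arg Z$ lies in $[0,\pi]$. Write $1+\ell_n\zeta=s_ne^{i\alpha_n}$ with $s_n>0$ and $\alpha_n\in[0,\pi]$. For $s>0$ and $q>0$, we shall use the identity
\begin{equation}
|q-se^{i\alpha}|^2=(q-s)^2+4qs\sin^2\tfrac\alpha2=(q+s)^2\sin^2\tfrac\alpha2+(q-s)^2\cos^2\tfrac\alpha2 .
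\label{COS}
\end{equation}

\noindent$\bullet$ {\sl Proof of the inequality $\sum\alpha_n\geq2\pi+\beta$.} It suffices to exclude $\sum\alpha_n=\beta$. Suppose first that this equality holds with $\zeta$ non-real. Then
\[
0=\sum_n\log(1+\ell_n\zeta)-\log Z=\int_\R\frac{\nu(t)\,dt}{t+1/\zeta},\qquad\text{where}\quad\nu=\sum_n1_{(0,\ell_n)}-1_{(t_0,t_0+1)} .
\]
Taking imaginary and real parts, we get $\int(t-t_1)\nu(t)|t+1/\zeta|^{-2}dt=0$ for every real $t_1$. Choose $t_1=0$ in (i) and $t_1=\max\ell_n$ in (ii). Then $(t-t_1)\nu(t)$ has constant sign and is non-zero on an interval, a contradiction.

Now let $\zeta$ be real. In (i), $\zeta>\mu$ would give $P(\zeta)>1>Z$. For $\zeta<\mu$ we have $\beta=0$. If all the factors were positive, we would get $P(\zeta)\leq e^\zeta<(1-\zeta)^{-1}\leq Z$. In (ii), $\zeta>-1$ would give $P(\zeta)>1+\zeta$. For $\zeta<-1$ we have $\beta=\pi$. If exactly one factor were negative, we would get $|P(\zeta)|<|\zeta|-1=|Z|$.
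\smallskip

\noindent$\bullet$ {\sl Proof of {\rm (ii)}.} We first check that $\log s+\alpha\leq2|1-se^{i\alpha}|$ for $s>0$ and $\alpha\in[0,\pi]$.

For $s\geq1$, \eqref{COS} gives $|1-se^{i\alpha}|^2\geq\log^2s+(2\alpha/\pi)^2$. The claim follows from the Cauchy--Schwarz inequality and $1+\pi^2/4<4$. For $s\leq1$, \eqref{COS} and $2+2s-\log s\geq3+\log2>\pi$ give
\[
2|1-se^{i\alpha}|\geq(2+2s)\frac\alpha\pi\geq(\pi+\log s)\frac\alpha\pi\geq\alpha+\log s .
\]
Summing over the factors, we obtain
\[
\log|Z|+2\pi+\beta\leq2|Z-1|\leq2(|Z|-1)+4\sin\tfrac\beta2 .
\]
Since $4\sin\frac\beta2-\beta\leq2\sqrt3-\frac{2\pi}3<1.4$, this yields $2(|Z|-1)-\log|Z|>4.8$. For $1\leq|Z|\leq4$, the left hand side is at most $6-\log4<4.7$. So $|Z|>4$.
\smallskip

\noindent$\bullet$ {\sl Proof of {\rm (i)}.} Let $t=1-\mu/2$ and assume that $|Z|>t^2$. Then $|\mu-\zeta|<4$. If $\text{Re}\,\zeta\geq0$, then $\alpha_n\leq\ell_n\text{Im}\,\zeta$ and $\sum\alpha_n<4$, which is excluded. So $\text{Re}\,\zeta<0$ and $|\zeta|<4$. Let $\phi=\pi-\arg\zeta\in[0,\frac\pi2)$.

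We claim that $\phi<\pi/6$. Since $\sum\alpha_n\geq2\pi>\frac\pi2|\zeta|$, some factor satisfies $\alpha>\frac\pi2\xi$, where $\xi=\ell|\zeta|$. We must have $\xi>1$, since otherwise $\alpha\leq\arcsin\xi\leq\frac\pi2\xi$. If $\phi\geq\pi/6$, then
\[
\frac\pi2(\xi-1)<\tan\left(\alpha-\frac\pi2\right)=\frac{\xi\cos\phi-1}{\xi\sin\phi}\leq\sqrt3-\frac2\xi .
\]
This is impossible, because $\frac\pi2\xi+\frac2\xi\geq2\sqrt\pi>\sqrt3+\frac\pi2$. The claim follows.

Now consider any factor $1+\ell\zeta=se^{i\alpha}$, and let $r=\alpha/\pi$ and $\sigma=\sin\frac\alpha2$. The triangle with vertices $0$, $1$ and $1+\ell\zeta$ has angle $\alpha$ at 0 and angle $\phi$ at 1. Hence $s>1$ implies $\alpha\geq\pi-2\phi$, and so $r>2/3$. By \eqref{COS},
\[
4\ell>\ell|\mu-\zeta|=|1+\mu\ell-se^{i\alpha}|\geq(1+\mu\ell+s)\sigma .
\]
Therefore
\[
(4-\mu)\ell\geq(1+s)\sigma\,\frac{4-\mu}{4-\mu\sigma}\geq(1+s)\psi,\qquad\text{where}\quad\psi=\frac{3\sigma}{4-\sigma}.
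\]
For $r\leq\frac12$ we have $\psi\geq\frac34\sigma\geq\frac34\sqrt2\,r\geq r$. For all $r$ we have $1-\psi\leq\frac43(1-\sigma)\leq\frac{\pi^2}6(1-r)^2$. This gives $\psi\geq r$ for $r\geq\frac12$, and $\psi\geq r+\frac13(1-r)$ for $r\geq\frac23$.

Since $\log s\leq\frac13(1+s)$ and $s\geq t+t\log(s/t)$, we conclude that in all cases
\[
(4-\mu)\ell\geq(1+s)r+(1-r)(\log s)^+\geq(1+t-t\log t)\,r+t\log s .
\]
Sum this over the factors, using $\sum r_n\geq2$ and $\sum\log s_n>2\log t$. We obtain $4-\mu>2+2t=4-\mu$, a contradiction. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BF16} A.~Blumenthal and B.~Fernandez, {\sl Asymptotic periodicity in networks of degrade-and-fire oscillators}, Physica D {\bf 323--324} (2016) 49--56.
\bibitem{BF17} A.~Blumenthal and B.~Fernandez, {\sl Population dynamics of globally coupled degrade-and-fire oscillators}, J.\ Dynam.\ Differential Equations {\bf 29} (2017) 523--547. Statement numbers refer to arXiv:1411.1595.
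\bibitem{CDRZ24} J.A.~Carrillo, X.~Dou, P.~Roux and Z.~Zhou, {\sl Classical solutions of a mean field system for pulse-coupled oscillators: long time asymptotics versus blowup}, arXiv:2404.13703.
\bibitem{DMTH10} T.~Danino, O.~Mondrag\'on-Palomino, L.S.~Tsimring and J.~Hasty, {\sl A synchronized quorum of genetic clocks}, Nature {\bf 463} (2010) 326--330.
\bibitem{F18} B.~Fernandez, {\sl Revisiting asymptotic periodicity in networks of degrade-and-fire oscillators}, arXiv:1809.03228.
\bibitem{FT24} B.~Fernandez and M.~Tanzi, {\sl Feedback-delay dependence of the stability of cluster periodic orbits in populations of degrade-and-fire oscillators with common activator}, arXiv:2405.07752.
\bibitem{FT11} B.~Fernandez and L.S.~Tsimring, {\sl Corepressive interaction and clustering of degrade-and-fire oscillators}, Phys.\ Rev.\ E {\bf 84} (2011) 051916.
\bibitem{FT14} B.~Fernandez and L.S.~Tsimring, {\sl Typical trajectories of coupled degrade-and-fire oscillators: from dispersed populations to massive clustering}, J.\ Math.\ Biol.\ {\bf 68} (2014) 1627--1652.
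\bibitem{KV14} E.~Key and H.~Volkmer, {\sl A note on the spectral radius of a product of companion matrices}, Electron.\ J.\ Linear Algebra {\bf 27} (2014) 879--881.
\bibitem{MS11} A.~Mauroy and R.~Sepulchre, {\sl Global analysis of a continuum model for monotone pulse-coupled oscillators}, arXiv:1102.4511.
\bibitem{MS90} R.E.~Mirollo and S.H.~Strogatz, {\sl Synchronization of pulse-coupled biological oscillators}, SIAM J.\ Appl.\ Math.\ {\bf 50} (1990) 1645--1662.
\end{thebibliography}

\end{document}
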